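\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\pstab}{\mathrm{Stab}^{\mathrm{pt}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}{Example}
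\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Frame stabilizers of arbitrary framed VOAs]{Frame stabilizers of arbitrary framed vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify framed vertex operator algebras, together with their Virasoro frames, by a pair of binary codes and an explicit system of signs which generalizes a $\Z_4$-code. For every framed vertex operator algebra, this determines the frame stabilizer modulo its Miyamoto involutions, and in particular the group of permutations induced on the frame. As applications, we extend the index formula of Lam and Shimakura for $\Z_2$-orbifolds to all Type II $\Z_4$-codes, decide exactly when their transitivity theorem holds, and compute the stabilizer of a Virasoro frame of the moonshine vertex operator algebra which is not associated to a $4$-frame.
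\end{abstract}

\maketitle

\section{Introduction}

A Virasoro frame $T_r$ of a simple vertex operator algebra (VOA) $V$ is a decomposition of the conformal vector into $r$ mutually orthogonal Ising vectors. Dong, Griess and H\"ohn \cite{DGH} attached to it two binary codes $(C,D)$ of length $r$, the structure codes, and began the study of the finite group $\stab_V(T_r)$ of automorphisms preserving the frame. The subgroup $\pstab_V(T_r)$ fixing each Ising vector was described in terms of $(C,D)$ by Lam and Yamauchi \cite{LY1}. This leaves the permutation group
\[
K=\stab_V(T_r)/\pstab_V(T_r)\subset \Aut(C)\cap\Aut(D),
\]
which is not determined by the structure codes.

Griess and H\"ohn \cite{GH} computed $K$ for the five frames of $V_{E_8}$. Lam and Shimakura \cite{LS1} treated the frames which come from a $4$-frame of a lattice $L$, or equivalently from a $\Z_4$-code $\calC$ of length $n$, both in the lattice VOA $V_L$ and in its $\Z_2$-orbifold $\tilde V_L$. For $\tilde V_L$ they assumed that the binary code $\calC_0$ has minimum weight at least $4$. Under this assumption they proved that $K$ is transitive on the set $\mathcal H$ of subcodes of $C$ equivalent to $d(\mathcal E_n)$, which leads to the formula
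\begin{equation}\label{index}
|\Aut(C):K|=|\Aut(\calC_0):\overline{\Aut(\calC)}|.
\end{equation}
They expected such frames to account for most or all holomorphic framed VOAs of central charge $24$. The later classification of triply even codes of length $48$ \cite{BM} showed that there are other frames, and $17$ of the $56$ holomorphic framed VOAs of central charge $24$ are of neither form $V_L$ nor $\tilde V_L$ \cite{LS2}.

For a general frame, it is known that an automorphism of the code VOA $V^0$ extends to $V=\oplus_{\al\in D}V^\al$ exactly when it permutes the isomorphism classes of the $V^\al$ (see \cite{Sh1} and \cite[Section 6]{LY1}). Moreover, in \cite[Section 3]{LS2} two holomorphic extensions of $V^0$ were compared by means of a vector space $\mathcal Q_D$, the effect of sign changes was computed, and a uniqueness criterion was deduced. However, the usual parametrization of $V^0$-modules involves a separate choice for each $\al$. To turn these facts into a calculation of $K$, one needs labels in which both the fusion product and the action of permutations are explicit.

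\medskip

In this article, we provide such labels and determine $K$ for every framed VOA, holomorphic or not. Let $\ga_x$, $x\in\Z_2^r$, be the standard monomials of the Clifford algebra of rank $r$. We attach to $(V,T_r)$ a map $u$ on $D\times C^\perp$ with $u(\al,\be)=\pm\ga_{\al\be}$, which satisfies
\begin{align}
u(\al,\be+\be')&=u(\al,\be)\,u(\al,\be'),\tag{S1}\\
u(\al+\al',\be)&=(-1)^{|\al\al'\be|/2}\,u(\al,\be)\,u(\al',\be),\tag{S2}\\
u(\al,\one+\al)&=(-1)^{|\al|/8}.\tag{S3}
\end{align}
We call a solution of these equations a \emph{spin form}. The main result (Theorems \ref{Tclass} and \ref{Tstab}) states that framed VOAs with a frame correspond bijectively to spin forms up to signed permutations, and that
\[
\stab_V(T_r)/\mathcal T\cong\Aut(u)/\{\sigma_\xi\mid\xi\in C^\perp\}.
\]
Here $\mathcal T\cong 2^{\dim D}$ is generated by the Miyamoto involutions of the frame, $\Aut(u)$ is the group of signed permutations preserving $u$, and $\sigma_\xi$ is the sign change on $\xi$. In particular, membership in $K$ is decided by comparing one sign for each quadratic relation $\sum_j\al_j\be_j=0$ among codewords. The key step is the fusion rule (S2). It involves only three words at a time, and for three words one can pair the coordinates and compute in a lattice VOA.

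When the codes are doubled, spin forms are the same thing as $\Z_4$-codes. Using this, we show that \eqref{index} holds for $\tilde V_L$ for \emph{every} Type II code $\calC$, and we describe $K$ explicitly (Theorem \ref{Torb}). Transitivity on $\mathcal H$ does not always hold: there are two orbits if $\calC_0$ contains $n/2$ disjoint words of weight $2$, and one orbit otherwise. We also prove that inequivalent Type II codes give non-isomorphic pairs $(\tilde V_L,T_{2n})$. Finally, we parametrize the conjugacy classes of frames of the moonshine VOA $V^\natural$, and we exhibit a frame, not associated to a $4$-frame, whose stabilizer has the shape $2^{15}.(\Sym_6\times\Sym_3)$.

\begin{remark}
Our results give the order and the shape of $\stab_V(T_r)$, and the isomorphism type of its quotient by $\mathcal T$. We do not determine the class of the remaining extension by $\mathcal T$. For $V^\natural$, the classification of frames is reduced to a finite problem on codes, but the enumeration is not carried out.
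\end{remark}

\paragraph{\bf Notation and terminology}
\begin{center}
\begin{tabular}{lp{10cm}}
$\Z_2^r$ & Binary words, identified with subsets of $\{1,\dots,r\}$.\\
$\one$, $|x|$, $xy$ & The all-one word, the weight, the coordinatewise product.\\
$\la x,y\ra$ & $|xy|$ modulo $2$.\\
$(\cdot,\cdot)$ & The inner product of $\mathbb R^n$; a word is read as a $0,1$-vector.\\
$E$ & The dual code $C^\perp$.\\
$D\cdot E$ & The span of the words $\al\be$ with $\al\in D$, $\be\in E$.\\
$d$, $e$ & The maps sending $(c_1,\dots,c_n)$ to $(c_1,c_1,\dots,c_n,c_n)$ and to $(0,c_1,\dots,0,c_n)$.\\
$\mathcal E_n$ & The even weight code of length $n$.\\
$G_r$ & The group $2\wr\Sym_r$ of signed permutations; $\bar g$ is the permutation underlying $g\in G_r$.\\
$\varphi_k$ & Reduction modulo $k$.\\
$\calC_0$, $\calC_1$ & The binary codes $\{c\mid 2c\in\calC\}$ and $\varphi_2(\calC)$ of a $\Z_4$-code $\calC$.\\
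$\overline{\Aut(\calC)}$ & The image in $\Sym_n$ of the group of signed permutations preserving $\calC$.\\
$A_4(\calC)$ & The lattice $\frac12\{v\in\Z^n\mid\varphi_4(v)\in\calC\}$.
\end{tabular}
\end{center}

\section{Framed vertex operator algebras}

In this section, we fix a model for code VOAs and state the known results that will be used. All VOAs are defined over $\mathbb C$.

\begin{definition}[\cite{DGH}]
A simple VOA $V$ is \emph{framed} if its conformal vector is a sum of mutually orthogonal Virasoro vectors $\omega^1,\dots,\omega^r$, each generating a copy of $L(\frac12,0)$. The subVOA $T_r\cong L(\frac12,0)^{\otimes r}$ which they generate is a \emph{Virasoro frame}. An isomorphism of pairs $(V,T_r)\to(V',T_r')$ is a VOA isomorphism which maps $T_r$ onto $T_r'$.
\end{definition}

An irreducible $T_r$-module has the form $\otimes_iL(\frac12,h_i)$ with $h_i\in\{0,\frac12,\frac1{16}\}$. Put $\al=\{i\mid h_i=\frac1{16}\}$ and $x=\{i\mid h_i=\frac12\}$. We call $\al$ the \emph{$\tau$-word} of the module, and we say that its highest weight vectors have \emph{type} $(\al,x)$. By the fusion rules of $L(\frac12,0)$ \cite{DMZ}, $\tau$-words are additive under fusion. Sorting by $\tau$-words gives $V=\oplus_{\al\in D}V^\al$ for a linear code $D$. The words $x$ for which the type $(0,x)$ occurs in $V$ form an even code $C$, and $(C,D)$ are the \emph{structure codes}. The automorphisms of $V$ which are trivial on $V^0$ are the characters of $D$. They form the group $\mathcal T$ generated by the Miyamoto involutions of the frame.

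Let $\F$ be the vertex operator superalgebra of $r$ free fermions \cite{FFR}, whose modes satisfy
\[
\psi_i(m)\psi_j(m')+\psi_j(m')\psi_i(m)=\delta_{ij}\delta_{m+m',0}.
\]
It contains the frame $\omega^i=\frac12\psi_i(-\frac32)\psi_i(-\frac12)\vac$. For $c=\{i_1<\dots<i_s\}$, put
\[
\psi_c=\psi_{i_1}(-\tfrac12)\cdots\psi_{i_s}(-\tfrac12)\vac .
\]
This vector has type $(0,c)$ and generates an irreducible $T_r$-module $M_c$, and $\F=\oplus_cM_c$. For an even code $C$, the \emph{code VOA} is $V_C=\oplus_{c\in C}M_c$. If $V$ has structure codes $(C,D)$, then $V^0$ is isomorphic to $V_C$ by a map which matches the $\omega^i$ (\cite{DGH,Mi}). We always fix such an identification.

The group $G_r$ acts on $\F$ by signed permutations of the $\psi_i$. We write $\sigma_\xi$ for the element $\psi_i\mapsto(-1)^{\xi_i}\psi_i$.

\begin{lemma}\label{Lcode}
Every isomorphism $(V_C,T_r)\to(V_{C'},T_r)$ is the restriction of an element of $G_r$. An element of $G_r$ is trivial on $V_C$ if and only if it is $\sigma_\xi$ with $\xi\in C^\perp$.
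\end{lemma}

\begin{proof}
An isomorphism permutes the $\omega^i$. After composing with a permutation, we may assume that it is trivial on $T_r$. It then acts on each $M_c$ by a scalar, and these scalars form a character $c\mapsto(-1)^{\la\xi,c\ra}$ of $C$. The second assertion is clear.
\end{proof}

A code is \emph{self-dual on $\al$} if its words are contained in $\al$ and it is self-dual as a code of length $|\al|$.

\begin{theorem}[{\cite{Mi}, \cite[Sections 4 and 5]{LY1}}]\label{Tknown}
Let $C$ be an even code of length $r$.
\begin{enumerate}
\item All irreducible $T_r$-submodules of an irreducible $V_C$-module have the same $\tau$-word, and this word lies in $C^\perp$. There are at most $|\Z_2^r/C|$ inequivalent irreducible $V_C$-modules with a given $\tau$-word.
\item If $C$ has a subcode which is self-dual on $\al\in C^\perp$, then the irreducible $V_C$-modules with $\tau$-word $\al$ are simple currents.
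\item If $V$ is framed with structure codes $(C,D)$, then for each $\al\in D$ the code $C$ has a doubly even subcode which is self-dual on $\al$. Moreover, $V=\oplus_{\al\in D}V^\al$ is a $D$-graded simple current extension of $V_C$.
\end{enumerate}
\end{theorem}

The VOA $V_C$ is simple, self-dual, rational, $C_2$-cofinite and of CFT type, and its irreducible modules other than $V_C$ have positive lowest weight. Hence the general theory of simple current extensions applies in the following form.

\begin{theorem}[{\cite{CKL}, \cite[Proposition 5.3]{DM}; see \cite[Section 2.2]{YY}}]\label{Tsce}
Let $W^\al$, $\al\in D$, be inequivalent simple current $V_C$-modules with integral weights such that $W^0=V_C$ and $W^\al\boxtimes W^{\al'}\cong W^{\al+\al'}$. Then the $V_C$-module structure of $\oplus_\al W^\al$ extends to the structure of a simple $D$-graded VOA. This structure is unique up to an isomorphism which is the identity on $V_C$.
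\end{theorem}

\section{Spin forms on binary codes}

In this section, we define spin forms and count them. The arguments are purely combinatorial.

\begin{notation}
Let $\ga_1,\dots,\ga_r$ be anticommuting generators of a Clifford algebra with $\ga_i^2=1$. For $x=\{i_1<\dots<i_s\}$ put $\ga_x=\ga_{i_1}\cdots\ga_{i_s}$, and let $\Gamma_r=\{\pm\ga_x\mid x\in\Z_2^r\}$. The group $G_r$ acts on the group $\Gamma_r$ by signed permutations of the generators. For words $x,y$ of even weight we have
\begin{equation}\label{cliff}
\ga_x\ga_y=(-1)^{|xy|}\ga_y\ga_x,\qquad \ga_x^2=(-1)^{|x|/2},
\end{equation}
and for $r=2n$ and $a,a'\in\Z_2^n$ we have
\begin{equation}\label{cliffd}
\ga_{d(a)}\ga_{d(a')}=(-1)^{|aa'|}\ga_{d(a+a')}.
\end{equation}
\end{notation}

\begin{definition}
Let $C,D$ be binary codes of length $r$ and put $E=C^\perp$. The pair $(C,D)$ is \emph{admissible} if
\begin{enumerate}
\item $\one\in E$ and $D\subset E$;
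\item $|\al|\in8\Z$ and $|\al\be|\in4\Z$ for all $\al\in D$ and $\be\in E$;
\item $r\in16\Z$ if $\one\in D$.
\end{enumerate}
A \emph{spin form} on an admissible pair is a map $u:D\times E\to\Gamma_r$ with $u(\al,\be)\in\{\pm\ga_{\al\be}\}$ which satisfies (S1), (S2) and (S3).
\end{definition}

By (2), $|\al\be\be'|$ is even for $\al\in D$ and $\be,\be'\in E$. Thus $D\cdot E\subset C$, and the sign in (S2) is defined. An element $g\in G_r$ sends a spin form $u$ on $(C,D)$ to the spin form $gu$ on $(\bar gC,\bar gD)$ given by
\[
(gu)(\bar g\al,\bar g\be)=g(u(\al,\be)).
\]
We write $\Aut(u)$ for the group of $g\in G_r$ which preserve $C$, $D$ and $u$.

For the rest of this section, $(C,D)$ is admissible. Let $\hat D$ be the set of pairs $(\al,\chi)$, where $\al\in D$ and $\chi:E\to\Gamma_r$ is a homomorphism with $\chi(\be)\in\{\pm\ga_{\al\be}\}$. Define
\begin{equation}\label{star}
\begin{gathered}
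(\al,\chi)*(\al',\chi')=(\al+\al',\chi*\chi'),\\
(\chi*\chi')(\be)=(-1)^{|\al\al'\be|/2}\chi(\be)\chi'(\be).
\end{gathered}
\end{equation}

\begin{lemma}\label{Lhat}
$(\hat D,*)$ is an elementary abelian $2$-group, and each fibre of the homomorphism $\hat D\to D$ has $|E|$ elements.
\end{lemma}

\begin{proof}
For fixed $\al$, the elements $\pm\ga_{\al\be}$, $\be\in E$, commute and have square $1$ by \eqref{cliff}. Hence the signs of $\chi$ on a basis of $E$ may be chosen freely.

When $\be$ and $\be'$ are added, the sign in \eqref{star} fails to be multiplicative by the factor $(-1)^{|\al\al'\be\be'|}$. This factor is also the commutator of $\chi(\be')$ and $\chi'(\be)$. Hence $\chi*\chi'$ is a homomorphism. The product is commutative because $|\al\al'\be|$ is even, and $\chi*\chi=1$ because $|\al\be|\in4\Z$. It is associative because
\[
|\al\al'\be|+|(\al+\al')\al''\be|=|\al\al'\be|+|\al\al''\be|+|\al'\al''\be|-2|\al\al'\al''\be|
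\]
is symmetric in $\al,\al',\al''$.
\end{proof}

\begin{notation}
Put
\[
R=(D\otimes E)/\Span\{\al\otimes(\one+\al)\mid\al\in D\},
\]
and let $I$ be the kernel of the surjection $R\to D\cdot E$, $\al\otimes\be\mapsto\al\be$. With $k=\dim D$, put
\[
\nu=k\dim E-\binom{k+1}2+\epsilon,
\]
where $\epsilon=1$ if $\one\in D$ and $\epsilon=0$ otherwise. If $E=D$, then $\nu=1+\binom k2$, and the dual space $R^*$ is the space $\mathcal Q_D$ of \cite{LS2}.
\end{notation}

\begin{proposition}\label{Pexist}
Spin forms on $(C,D)$ exist. The space $R^*$ acts simply transitively on them by $u\mapsto(-1)^\delta u$, and $\dim R=\nu$. Every spin form satisfies
\begin{equation}\label{symm}
u(\al',\al)=(-1)^{|\al\al'|/4}u(\al,\al')\qquad(\al,\al'\in D).
\end{equation}
\end{proposition}

\begin{proof}
The maps $u$ satisfying (S1) and (S2) are the splittings $\al\mapsto(\al,u(\al,\cdot))$ of $\hat D\to D$. They exist by Lemma \ref{Lhat}. If $u$ is one of them, then the others are the maps $(-1)^\delta u$ with $\delta:D\times E\to\Z_2$ bilinear.

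Define $q:D\to\Z_2$ by $(-1)^{q(\al)}=(-1)^{|\al|/8}u(\al,\one+\al)$. Expand $u(\al+\al',\one+\al+\al')$ by (S2) and then by (S1). Since $\al\al'(\one+\al+\al')=\al\al'$ has weight divisible by $4$, we obtain
\begin{equation}\label{polar}
(-1)^{q(\al+\al')+q(\al)+q(\al')}=(-1)^{|\al\al'|/4}u(\al,\al')u(\al',\al).
\end{equation}
The right-hand side is multiplicative in $\al'$. Indeed, all its factors lie in the abelian group $\{\pm\ga_{\al\be}\mid\be\in E\}$, and on replacing $\al'$ by $\al'+\al''$ the first and third factors each produce the extra sign $(-1)^{|\al\al'\al''|/2}$. Hence $q$ is a quadratic form. If $\one\in D$, then $q(\one)=0$ because $r\in16\Z$.

Replacing $u$ by $(-1)^\delta u$ adds to $q$ the form $q_\delta(\al)=\delta(\al,\one+\al)$. Let $Q$ be the space of quadratic forms on $D$, required to vanish at $\one$ if $\one\in D$. It contains $q$ and all $q_\delta$, and it has dimension $\binom{k+1}2-\epsilon$. Using a basis of $D$, chosen to contain $\one$ if $\one\in D$, we see that $Q$ is spanned by the products $f(\al)f'(\al)$ with $f\in D^*$, $f'\in E^*$ and $f'(\one)=0$. Such a product is $q_\delta$ for $\delta=f\otimes f'$. Thus $\delta\mapsto q_\delta$ maps onto $Q$, and its kernel is $R^*$. Since (S3) means $q=0$, the first two assertions follow. Setting $q=0$ in \eqref{polar} gives \eqref{symm}.
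\end{proof}

\begin{definition}
Let $X(C,D)$ be the set of spin forms on $(C,D)$ modulo the sign changes $\sigma_\xi$, and let $[u]$ denote the class of $u$. A \emph{relation} is a sequence $\rho=((\al_1,\be_1),\dots,(\al_s,\be_s))$ in $D\times E$ with $\sum_j\al_j\be_j=0$. It represents the element $\sum_j\al_j\otimes\be_j$ of $I$. Its \emph{sign} is
\[
u(\rho)=u(\al_1,\be_1)\cdots u(\al_s,\be_s)\in\{\pm1\}.
\]
\end{definition}

The group $\Aut(C)\cap\Aut(D)$ acts on $X(C,D)$ and on the set of relations.

\begin{lemma}\label{Lrel}
$X(C,D)$ is an affine space over $I^*$, and $\dim I=\nu-\dim D\cdot E$. If $\mathcal R$ is a set of relations which spans $I$, then $[u]=[u']$ if and only if $u(\rho)=u'(\rho)$ for all $\rho\in\mathcal R$.
\end{lemma}

\begin{proof}
We have $(\sigma_\xi u)(\al,\be)=(-1)^{\la\xi,\al\be\ra}u(\al,\be)$. So the sign changes act through those $\delta\in R^*$ which factor through $D\cdot E$, that is, which vanish on $I$. If $u'=(-1)^\delta u$, then $u'(\rho)=(-1)^{\sum_j\delta(\al_j,\be_j)}u(\rho)$. The lemma now follows from Proposition \ref{Pexist}.
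\end{proof}

\begin{lemma}\label{Ltriv}
A permutation which fixes every word of $E$ acts trivially on $X(C,D)$.
\end{lemma}

\begin{proof}
Such a permutation is a product of transpositions $(i\ j)$ with $\be_i=\be_j$ for all $\be\in E$. A word $x=\al\be$ contains both of $i,j$ or neither. Accordingly, $(i\ j)$ sends $\ga_x$ to $-\ga_x$ or to $\ga_x$. Hence $(i\ j)u=\sigma_{\{i\}}u$.
\end{proof}

\section{Fusion rules for code VOAs}

In this section, $(C,D)$ is an admissible pair. We label the irreducible $V_C$-modules with $\tau$-word in $D$ by the elements of $\hat D$, and we show that the fusion product becomes the product $*$.

\subsection{Labels of irreducible modules}
Let $o(v)$ be the weight preserving mode of a vector $v$. For $c\in C$, define operators on any $V_C$-module by
\[
\Theta(\pm\ga_c)=\pm2^{|c|/2}o(\psi_c).
\]

\begin{definition}
An irreducible $V_C$-module $W$ has \emph{label} $(\al,\chi)\in\hat D$ if its $\tau$-word is $\al$ and
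\begin{equation}\label{label}
\Theta(\chi(\be))v=(-1)^{\la x,\be\ra}v
\end{equation}
for all $\be\in E$, all $x$, and all $v\in W$ of type $(\al,x)$.
\end{definition}

A single nonzero $v$ in \eqref{label} determines the sign of each $\chi(\be)$, so a module has at most one label.

For $\al\in D$, let $\F(\al)$ be the $\sigma_\al$-twisted Fock module of $\F$ (cf.\ \cite{FFR}). On it, $\psi_i$ has integral modes if $i\in\al$ and half-integral modes otherwise. The operators $\ga_i=\sqrt2\,\psi_i(0)$, $i\in\al$, generate a Clifford algebra. The space $\F(\al)$ is obtained from an irreducible module $S(\al)$ of this algebra by applying the creation operators $\psi_i(-m)$, $m>0$. For every even code $C'\subset\al^\perp$, it is an ordinary $V_{C'}$-module, all of whose constituents have $\tau$-word $\al$.

\begin{proposition}\label{Plabel}
For each $(\al,\chi)\in\hat D$ there is, up to isomorphism, exactly one irreducible $V_C$-module $W(\al,\chi)$ with this label, and every irreducible module with $\tau$-word in $D$ is of this form. Moreover, the following hold.
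\begin{enumerate}
\item $W(\al,\chi)$ is a simple current, and it embeds in $\F(\al)$.
\item $W(\al,\chi)$ has integral weights if and only if $\chi(\one+\al)=(-1)^{|\al|/8}$.
\item Let $g\in G_r$, and regard $W(\al,\chi)$ as a $V_{\bar gC}$-module through $g^{-1}$. Then its label is $(\bar g\al,\ g\circ\chi\circ\bar g^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\be\in E$, let $\mathsf n_\be$ be the operator on $\F(\al)$ which counts the creation operators with index in $\be$, and put $\kappa_\be=\chi(\be)(-1)^{\mathsf n_\be}$. Then $\kappa$ is a representation of $E$. Since $|\al\be|$ is even,
\[
\kappa_\be\,\psi_i(m)\,\kappa_\be^{-1}=(-1)^{\be_i}\psi_i(m)
\]
for all modes, including the zero modes. Hence $\kappa$ commutes with $V_C$. Choose an eigenvector of $\kappa$ in $S(\al)$, say with character $(-1)^{\la\xi,\cdot\ra}$, and apply one creation operator for each $i\in\xi$. The result is a nonzero fixed vector of $\kappa$. Let $W$ be an irreducible $V_C$-submodule of the fixed space.

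A vector $v\in W$ of type $(\al,x)$ lies in $\prod_{i\in x}\psi_i(-\frac12)\,S(\al)$, as one sees from its weights. For $c=\{i_1<\dots<i_s\}\subset\al$ we have
\[
o(\psi_c)=\sum_{m_1+\dots+m_s=0}\psi_{i_1}(m_1)\cdots\psi_{i_s}(m_s),
\]
and every term with a positive $m_j$ kills $v$. So $\Theta(\ga_{\al\be})v=\ga_{\al\be}v$, and the equation $\kappa_\be v=v$ is \eqref{label}. Thus every label occurs. By Lemma \ref{Lhat}, we obtain $|E|=|\Z_2^r/C|$ inequivalent modules with $\tau$-word $\al$. By Theorem \ref{Tknown} (1), there are no others.

The code $\al E$ is self-orthogonal and $|\al|$ is even, so $\al E$ lies in a code $H$ which is self-dual on $\al$. Then $H\subset E^\perp=C$, and Theorem \ref{Tknown} (2) gives (1). A vector of type $(\al,x)$ has weight $|\al|/16+|x|/2$, and \eqref{label} for $\be=\one+\al$ reads $\chi(\one+\al)=(-1)^{|x|}$. This proves (2). Finally, (3) holds because the map $\pm\ga_c\mapsto\pm\psi_c$ commutes with $G_r$.
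\end{proof}

\subsection{Reduction to lattices}
Let $r=2n$ and let $\ep_1,\dots,\ep_n$ be the standard basis of $\Z^n$. The boson--fermion correspondence (\cite{FFR,DMZ}) identifies $\F$ with the lattice superalgebra $V_{\Z^n}$ in such a way that
\[
\ep_j(-1)\vac=\sqrt{-1}\,\psi_{\{2j-1,2j\}},\qquad \sigma_{d(y)}=\exp(\pi\sqrt{-1}\,y(0)),
\]
and $\omega^{2j-1},\omega^{2j}$ are the vectors
\begin{equation}\label{ising}
\tfrac14\ep_j(-1)^2\vac\pm\tfrac14(\mathbf e^{2\ep_j}+\mathbf e^{-2\ep_j}).
\end{equation}
Let $A\subset\Z_2^n$ be a code containing $\one$, and put $N=\{v\in\Z^n\mid\varphi_2(v)\in A^\perp\}$. Then $N$ is an even lattice. We have $V_N=V_{d(A)^\perp}$, since both are the fixed space of the $\sigma_{d(y)}$, $y\in A$. Every $V_N$-module is a direct sum of modules $V_{\lambda+N}$ with $\lambda\in N^*\subset\frac12\Z^n$ \cite{Do}.

\begin{lemma}\label{Llattice}
Let $\lambda\in N^*$ and $a=\varphi_2(2\lambda)$. Then $V_{\lambda+N}$ has $\tau$-word $d(a)$. If $y\in A$ and $|ay|$ is even, then $(\lambda,y)\in\Z$, and every $v\in V_{\lambda+N}$ of type $(d(a),x)$ satisfies
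\[
\Theta(\ga_{d(ay)})v=(-1)^{(\lambda,y)+\la x,d(y)\ra}v.
\]
\end{lemma}

\begin{proof}
The $\tau$-word lies in $d(A)$ by Theorem \ref{Tknown} (1). The vector $\omega^{2j-1}+\omega^{2j}$ is the conformal vector of the $j$-th boson. On a standard monomial with lattice part $\mathbf e^\mu$, its weight is $\mu_j^2/2$ plus the degree in the oscillators $\ep_j(-m)$. This lies in $\frac18+\Z$ if $j\in a$, and in $\frac12\Z$ otherwise. Hence the $\tau$-word is $d(a)$.

Consider a monomial which occurs in $v$. For $j\in a$, the above weight equals $\frac18$, so $\mu_j=\pm\frac12$ and no $\ep_j(-m)$ occurs. For $j\notin a$, it equals $(x_{2j-1}+x_{2j})/2$, so $\mu_j\equiv x_{2j-1}+x_{2j}\pmod 2$. Since $\psi_{d(ay)}=\prod_{j\in ay}(-\sqrt{-1}\,\ep_j(-1))\vac$, the operator $\Theta(\ga_{d(ay)})$ multiplies the monomial by
\[
\prod_{j\in ay}(-2\sqrt{-1}\,\mu_j)=\prod_{j\in ay}\exp(-\pi\sqrt{-1}\,\mu_j)=(-1)^{(\mu,y)+\la x,d(y)\ra}.
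\]
Finally, $(\mu,y)\equiv(\lambda,y)\pmod2$ because $\mu-\lambda\in N$ and $y\in A$.
\end{proof}

\begin{proposition}\label{Pfusion}
$W(\al,\chi)\boxtimes W(\al',\chi')\cong W(\al+\al',\chi*\chi')$.
\end{proposition}

\begin{proof}
Write $W$ and $W'$ for the two factors. By Proposition \ref{Plabel}, $W\boxtimes W'\cong W(\al+\al',\chi'')$ for some $\chi''$. Fix $\be\in E$. We must show that
\begin{equation}\label{goal}
\chi''(\be)=(\chi*\chi')(\be).
\end{equation}

Divide the coordinates into eight blocks according to the value of $(\al_i,\al'_i,\be_i)$. The words $\al$, $\al'$, $\al\al'$, $\al\be$, $\al'\be$ and $\al\al'\be$ have even weight, so the six blocks inside $\al\cup\al'$ have even size.

We may assume that the other two blocks also have even size. To see this, append a zero coordinate to $C$ and $D$. The pair remains admissible, $V_C$ becomes $V_C\otimes L(\frac12,0)$, and $E$ becomes $E\oplus\Z_2$. Tensoring with $L(\frac12,0)$ commutes with fusion products (\cite{DMZ}; see \cite[Section 2.1]{YY}), and it changes a label $\chi$ into $(\be,t)\mapsto\chi(\be)$. Thus \eqref{goal} is equivalent to the corresponding equation for $(\be,t)$, for either value of $t$. This allows us to add a coordinate to either of the two blocks.

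By Proposition \ref{Plabel} (3), equation \eqref{goal} is also unaffected by permuting the coordinates. So we may assume that $r=2n$, $\al=d(a)$, $\al'=d(a')$ and $\be=d(y)$. Let $A$ be spanned by $a,a',y,\one$, and let $N$ be the associated lattice. Then $d(A)\subset E$, and hence $V_C\subset V_N$.

The $V_N$-module $\F(\al)$ contains $W$, so $W$ embeds in some $V_{\lambda+N}$. Likewise $W'$ embeds in some $V_{\lambda'+N}$. There is a nonzero intertwining operator
\[
V_{\lambda+N}\times V_{\lambda'+N}\to V_{\lambda+\lambda'+N},
\]
and it does not vanish on any pair of nonzero vectors \cite[Proposition 11.9 and Chapter 12]{DL}. Restricting it to $W\times W'$, we see that the irreducible module $W\boxtimes W'$ embeds in $V_{\lambda+\lambda'+N}$. Lemma \ref{Llattice} now gives
\begin{gather*}
\chi(\be)=(-1)^{(\lambda,y)}\ga_{d(ay)},\qquad \chi'(\be)=(-1)^{(\lambda',y)}\ga_{d(a'y)},\\
\chi''(\be)=(-1)^{(\lambda+\lambda',y)}\ga_{d(ay+a'y)}.
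\end{gather*}
Since $|aa'y|=|\al\al'\be|/2$, equation \eqref{goal} follows from \eqref{cliffd}.
\end{proof}

\section{Frame stabilizer of an arbitrary framed VOA}

In this section, we prove the main results. Let $V$ be a framed VOA with structure codes $(C,D)$.

\begin{lemma}
The pair $(C,D)$ is admissible.
\end{lemma}

\begin{proof}
The code $C$ is even and $D\subset C^\perp$. Let $\al\in D$, and let $H\subset C$ be doubly even and self-dual on $\al$ (Theorem \ref{Tknown} (3)). Then $|\al|\in8\Z$. For $\be\in E$, the word $\al\be$ is orthogonal to $H$, so it lies in $H$ and $|\al\be|\in4\Z$. If $\one\in D$, then $V$ has a vector of weight $r/16$.
\end{proof}

By Proposition \ref{Plabel}, there is a unique map $u_V$ on $D\times E$ such that
\[
V^\al\cong W(\al,u_V(\al,\cdot))\qquad(\al\in D).
\]
Another identification of $V^0$ with $V_C$ changes $u_V$ by some $\sigma_\xi$. Hence the class $[u_V]$ depends only on $V$ and the numbered frame.

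\begin{theorem}\label{Tclass}
\begin{enumerate}
\item The map $u_V$ is a spin form, and every spin form on every admissible pair arises in this way.
\item Let $V'$ be a framed VOA with structure codes $(C',D')$, and let $g\in G_r$ satisfy $\bar gC=C'$. Then $g:V_C\to V_{C'}$ extends to an isomorphism $V\to V'$ if and only if $\bar gD=D'$ and $gu_V=u_{V'}$.
\end{enumerate}
In particular, the isomorphism classes of pairs $(V,T_r)$ correspond bijectively to the $G_r$-orbits of triples $(C,D,u)$, where $(C,D)$ is admissible of length $r$ and $u$ is a spin form on it.
\end{theorem}

\begin{proof}
Let $u$ satisfy (S1), and put $W^\al=W(\al,u(\al,\cdot))$. By Proposition \ref{Pfusion}, condition (S2) says that $W^\al\boxtimes W^{\al'}\cong W^{\al+\al'}$, which includes $W^0\cong V_C$. By Proposition \ref{Plabel} (2), condition (S3) says that the weights are integral. Hence (1) follows from Theorem \ref{Tknown} (3) and Theorem \ref{Tsce}.

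For (2), regard $V$ as an extension of $V_{C'}$ through $g^{-1}$. By Proposition \ref{Plabel} (3), this extension has codes $(C',\bar gD)$ and spin form $gu_V$. So it is isomorphic to $V'$ as a $V_{C'}$-module if and only if $\bar gD=D'$ and $gu_V=u_{V'}$. In that case, the uniqueness in Theorem \ref{Tsce} gives the required isomorphism of VOAs. The last assertion follows from (1), (2) and Lemma \ref{Lcode}.
\end{proof}

\begin{theorem}\label{Tstab}
Let $V$ be any framed VOA with frame $T_r$, structure codes $(C,D)$ and spin form $u$. Then there is an exact sequence
\[
1\longrightarrow\mathcal T\longrightarrow\stab_V(T_r)\longrightarrow\Aut(u)/\{\sigma_\xi\mid\xi\in C^\perp\}\longrightarrow1.
\]
The group $K=\stab_V(T_r)/\pstab_V(T_r)$ is the stabilizer of $[u]\in X(C,D)$ in $\Aut(C)\cap\Aut(D)$. Explicitly, if $\mathcal R$ is a set of relations which spans $I$, then
\[
K=\{\pi\in\Aut(C)\cap\Aut(D)\mid u(\pi\rho)=u(\rho)\text{ for all }\rho\in\mathcal R\}.
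\]
\end{theorem}

\begin{proof}
The frame stabilizer preserves $V^0$, and the kernel of the restriction to $V^0$ is $\mathcal T$. The image is given by Lemma \ref{Lcode} and Theorem \ref{Tclass} (2). It follows that $\pi\in K$ if and only if $\sigma_\xi\pi u=u$ for some $\xi$, that is, $[\pi u]=[u]$. Now $\pi\mathcal R$ also spans $I$, and $(\pi u)(\pi\rho)=u(\rho)$. Hence the last assertion follows from Lemma \ref{Lrel}.
\end{proof}

\begin{remark}\label{Rpt}
The sign changes in $\Aut(u)$ are the $\sigma_\xi$ with $\xi\in(D\cdot E)^\perp$. Thus $\pstab_V(T_r)/\mathcal T\cong(D\cdot E)^\perp/E$, in agreement with \cite[Section 6]{LY1}.
\end{remark}

\begin{corollary}\label{Cmass}
Let $(C,D)$ be admissible and put $G=\Aut(C)\cap\Aut(D)$. Then
\[
\sum|G:K|=2^{\,\nu-\dim D\cdot E},\qquad
\sum\frac1{|\stab_V(T_r)|}=\frac{2^\nu}{|C|\,|D|\,|G|},
\]
where the sums run over the isomorphism classes of pairs $(V,T_r)$ with structure codes $(C,D)$. If $\dim D\cdot E=\nu$, there is only one class and $K=G$.
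\end{corollary}

\begin{proof}
The classes are the $G$-orbits on $X(C,D)$, and $|G:K|$ is the length of an orbit. So the first formula follows from Lemma \ref{Lrel}. By Remark \ref{Rpt}, $|\stab_V(T_r)|=|C|\,|D|\,|K|/|D\cdot E|$, which gives the second.
\end{proof}

\begin{remark}
For holomorphic VOAs, that is, for $C=D^\perp$, the uniqueness assertion goes back to \cite[Section 3]{LS2}, and a mass formula in terms of triply even codes appears in \cite[Section 4.1]{DS}. We claim no novelty for these two statements in that case.
\end{remark}

The spin form also shows which $T_r$-modules occur.

\begin{proposition}\label{Ptype}
Let $\al\in D$ and $x\al=0$. Then $V$ has a nonzero vector of type $(\al,x)$ if and only if
\begin{equation}\label{occur}
u_V(\al,\be)=(-1)^{\la x,\be\ra}\quad\text{for all $\be\in E$ with $\al\be=0$.}
\end{equation}
\end{proposition}

\begin{proof}
Necessity is a special case of \eqref{label}. Conversely, assume \eqref{occur}, and take an irreducible $T_r$-submodule $M$ of $V^\al$, say of type $(\al,x_0)$. Then $x+x_0$ is orthogonal to all $\be\in E$ disjoint from $\al$. Hence $x+x_0=c(\one+\al)$ for some $c\in C$. The product $M_c\cdot M$ is nonzero since $V$ is simple, and it has type $(\al,x)$ by the fusion rules of $L(\frac12,0)$.
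\end{proof}

\section{Frame stabilizer of $\tilde V_L$ for an arbitrary Type II code}

In this section, we apply Theorem \ref{Tstab} to the frames considered in \cite{LS1}. Let $\calC$ be a $\Z_4$-code of length $n$ such that $L=A_4(\calC)$ is even. The vectors $2\ep_j$ form a $4$-frame of $L$, and \eqref{ising} is the associated Virasoro frame $T_{2n}$ of $V_L$.

\subsection{$\Z_4$-codes as spin forms}
Apply Lemma \ref{Llattice} with $A=\calC_0^\perp$, so that $N=L\cap\Z^n$. It shows that $V_L$ has $E=d(\calC_0^\perp)$ and $D=d(\calC_1)$, and that its spin form is
\begin{equation}\label{uC}
u_\calC(d(a),d(y))=(-1)^{(\lambda,y)}\ga_{d(ay)}\qquad(\lambda\in L,\ \varphi_2(2\lambda)=a).
\end{equation}
We let $\pi\in\Sym_n$ act on $2n$ coordinates by $2j-1\mapsto2\pi(j)-1$ and $2j\mapsto2\pi(j)$.

\begin{proposition}\label{PZ4}
Let $B_0,B_1$ be binary codes of length $n$ such that $(C,D)=(d(B_0^\perp)^\perp,d(B_1))$ is admissible. Then $\calC\mapsto u_\calC$ is a bijection from the set of $\Z_4$-codes with $\calC_0=B_0$, $\calC_1=B_1$ and $A_4(\calC)$ even onto the set of spin forms on $(C,D)$. We have $u_{\pi\calC}=\pi u_\calC$ for $\pi\in\Sym_n$. Moreover, $[u_\calC]=[u_{\calC'}]$ if and only if $\calC'$ is obtained from $\calC$ by negating some coordinates.
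\end{proposition}

\begin{proof}
Put $N=\{v\in\Z^n\mid\varphi_2(v)\in B_0\}$, and write $u(d(a),d(y))=(-1)^{b(a,y)}\ga_{d(ay)}$. By \eqref{cliffd}, condition (S1) reads
\[
b(a,y+y')\equiv b(a,y)+b(a,y')+|ayy'|\pmod 2.
\]
For fixed $a$, each $\lambda\in\frac12a+\Z^n$ gives a solution $y\mapsto(\lambda,y)$. Two solutions differ by a linear form on $B_0^\perp$, that is, by an element of $\Z^n/N$. So a map satisfying (S1) amounts to a choice of a coset $\lambda_a+N\subset\frac12a+\Z^n$ for each $a\in B_1$.

By \eqref{cliffd} again, (S2) says that $b$ is additive in $a$. This means that the union $L$ of the chosen cosets is a lattice. Since
\[
(\lambda_a,\lambda_a)\equiv|a|/4+(\lambda_a,\one+a)\pmod2,
\]
(S3) says that $L$ is even. The lattices so obtained are exactly the $A_4(\calC)$ in the statement.

Compatibility with $\Sym_n$ is clear from \eqref{uC}. Negating the $j$-th coordinate changes $(\lambda,y)$ by $a_jy_j$ modulo $2$, which is the effect of both $\sigma_{\{2j-1\}}$ and $\sigma_{\{2j\}}$.
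\end{proof}

\subsection{The core of a triply even code}
Let $D$ be a code of length $r\in16\Z$ which contains $\one$ and whose weights are divisible by $8$. Then $(D^\perp,D)$ is admissible, and we write $X(D)$ and $I_D$ for the corresponding $X$ and $I$. If $\one\in D'\subset D$, restriction to $D'\times D'$ defines a map $X(D)\to X(D')$.

\begin{notation}
Let $p_i\in D^*$ be the $i$-th coordinate function, and for $p\in D^*$ let $m(p)$ be the number of $i$ with $p_i=p$. Put
\begin{align*}
U&=\{t\in D^*\mid m(p+t)=m(p)\text{ for all }p\in D^*\},\\
D_\circ&=\{\al\in D\mid t(\al)=0\text{ for all }t\in U\}.
\end{align*}
We call $D_\circ$ the \emph{core} of $D$. It contains $\one$ and is invariant under $\Aut(D)$. Let $Z$ be the normal subgroup of $\Aut(D)$ which fixes every word of $D_\circ$.
\end{notation}

Note that a linear automorphism of a code is induced by a coordinate permutation if and only if its transpose preserves the multiplicities of the coordinate functions.

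\begin{lemma}\label{Lcore}
If $D_\circ\subset D'\subset D$, then $X(D)\to X(D')$ is bijective. The group $Z$ acts trivially on $X(D)$.
\end{lemma}

\begin{proof}
Let $\mathbb A_D=\{p\in D^*\mid p(\one)=1\}$. Sending $\al\otimes\be$ to the function $p\mapsto p(\al)p(\be)$ maps $R$ onto the space of functions of degree at most $2$ on $\mathbb A_D$. Both spaces have dimension $1+\binom k2$, so this map is an isomorphism. It identifies $I_D$ with the space of such functions which vanish at every $p_i$.

The map $X(D)\to X(D')$ is affine. Its linear part is dual to the pull-back $I_{D'}\to I_D$ along the surjection $\mathbb A_D\to\mathbb A_{D'}$, and this pull-back is injective. To prove surjectivity, let $f\in I_D$ and $t\in U$. The function $f(p+t)+f(p)$ has degree at most $1$, so it equals $p(\al)$ for some $\al\in D$. It vanishes at every $p_i$, since $p_i+t$ is again a coordinate function. Hence $\al=0$, and $f$ is $U$-invariant. Since $D'\supset D_\circ$, the function $f$ descends to $\mathbb A_{D'}$, where it defines an element of $I_{D'}$.

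For $D'=D_\circ$, the bijection commutes with $\Aut(D)$, and $Z$ acts trivially on $X(D_\circ)$ by Lemma \ref{Ltriv}.
\end{proof}

Put $r=2n$, and let $\mathcal H$ be the set of subcodes of $D^\perp$ equivalent to $d(\mathcal E_n)$. A code $H$ equivalent to $d(\mathcal E_n)$ consists of the unions of an even number of pairs from a perfect matching of the coordinates. Since $n>2$, the matching is unique: its pairs are the words of weight $2$ in $H^\perp$. We have $H\subset D^\perp$ if and only if $p_i+p_j$ takes the same value $t(H)$ on all pairs $\{i,j\}$ of the matching. In that case $t(H)\in U$.

\begin{lemma}\label{Lmatch}
Each of the sets $\{H\in\mathcal H\mid t(H)\ne0\}$ and $\{H\in\mathcal H\mid t(H)=0\}$ is invariant under $\Aut(D)$, and is either empty or a single $Z$-orbit. The second set is nonempty if and only if all $m(p)$ are even.
\end{lemma}

\begin{proof}
Invariance is clear. Call $\{i\mid p_i=p\}$ the fibre of $p$. A matching with $t=0$ is a perfect matching of each fibre, which proves the last assertion. A matching with a given $t\neq0$ is a family of bijections between the fibres of $p$ and $p+t$. In both cases, two matchings with the same $t$ differ by a permutation which preserves every fibre, and such a permutation lies in $Z$.

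Let $t,t'\in U\setminus\{0\}$. Choose a linear automorphism of $D^*$ which preserves $U$, is trivial on $D^*/U$, and maps $t$ to $t'$. It preserves $m$, so it is induced by a permutation. This permutation lies in $Z$ because $D^*/U=D_\circ^*$.
\end{proof}

\subsection{The $\Z_2$-orbifold}
Now let $\calC$ be of Type II, that is, let $L=A_4(\calC)$ be even and unimodular. Put $B=\calC_1=\calC_0^\perp$. The frame $T_{2n}$ lies in $V_L^+$, and hence in the orbifold $\tilde V_L=V_L^+\oplus V_L^{T,+}$. By \cite{DGH} (see \cite[Section 4]{LS1}), the structure codes of $\tilde V_L$ are
\begin{equation}\label{doubling}
D=\Span\{d(B),e(\one)\},\qquad C=D^\perp.
\end{equation}
The functional $t_0=p_{2j-1}+p_{2j}$ does not depend on $j$. It is a nonzero element of $U$ with kernel $d(B)$. Thus $D_\circ\subset d(B)$ and $t(d(\mathcal E_n))=t_0$. We regard $\Aut(\calC_0)=\Aut(B)$ as a subgroup of $\Aut(C)=\Aut(D)$.

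\begin{lemma}\label{Lres}
The bijection $X(D)\to X(d(B))$ sends the class of $\tilde V_L$ to $[u_\calC]$.
\end{lemma}

\begin{proof}
On the twisted module, the weights of $\omega^{2j-1}+\omega^{2j}$ lie in $\frac1{16}+\frac12\Z$. So no $\tau$-word of $V_L^{T,+}$ lies in $d(B)$, and $(\tilde V_L)^\al\subset(V_L)^\al$ for $\al\in d(B)$. In particular, we may identify $(\tilde V_L)^0$ with the subVOA $V_C$ of $(V_L)^0\subset\F$. For $\al,\be\in d(B)$, the values of the two spin forms at $(\al,\be)$ are then obtained from \eqref{label} by applying the same operator to the same vector.
\end{proof}

\begin{theorem}\label{Torb}
Let $\calC$ be any Type II $\Z_4$-code of length $n$, let $L=A_4(\calC)$, and let $K=\stab_{\tilde V_L}(T_{2n})/\pstab_{\tilde V_L}(T_{2n})$.
\begin{enumerate}
\item $\Aut(C)=Z\cdot\Aut(\calC_0)$ and $K=Z\cdot\overline{\Aut(\calC)}$.
\item $|\Aut(C):K|=|\Aut(\calC_0):\overline{\Aut(\calC)}|$.
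\item The groups $K$ and $\Aut(C)$ have the same orbits on $\mathcal H$. There are exactly two orbits if $\calC_0$ contains $n/2$ disjoint words of weight $2$, and there is one orbit otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\in\Aut(D)$. Since $D_\circ\subset d(B)$, there is a linear automorphism $h$ of $D$ which preserves $d(B)$ and agrees with $g$ on $D_\circ$. The transposes of $h$ and $g$ agree modulo $U$, so the transpose of $h$ preserves $m$. The multiplicity of an element of $B^*\cong d(B)^*$ among the coordinate functions of $B$ equals $m(p)$, for either of its two extensions $p$ to $D$. Hence the restriction of $h$ to $d(B)$ is induced by some $\pi\in\Aut(B)$, and $g\pi^{-1}\in Z$. This proves $\Aut(C)=Z\cdot\Aut(B)$.

By Theorem \ref{Tstab} and Lemma \ref{Lcore}, we have $Z\subset K$. The bijection $X(D)\to X(d(B))$ commutes with $\Aut(B)$. Hence, by Lemma \ref{Lres}, $K\cap\Aut(B)$ is the stabilizer of $[u_\calC]$, which is $\overline{\Aut(\calC)}$ by Proposition \ref{PZ4}. Therefore $K=Z\cdot\overline{\Aut(\calC)}$. Since $\Aut(C)=K\cdot\Aut(B)$, we also obtain (2).

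By Lemma \ref{Lmatch}, the groups $Z$, $K$ and $\Aut(C)$ have the same orbits on $\mathcal H$. The orbit with $t\neq0$ contains $d(\mathcal E_n)$. The orbit with $t=0$ exists if and only if the coordinates of $B$ can be divided into pairs with equal coordinate functions. Such pairs are the words of weight $2$ in $B^\perp=\calC_0$. This proves (3).
\end{proof}

\begin{example}
Let $\calC$ be a Type II code of length $8$ with $\calC_1=\{0,\one\}$. Then $C\cong\mathcal E_8\oplus\mathcal E_8$ and $D_\circ=\{0,\one\}$, so $K=Z=\Sym_8\wr2$. The two orbits on $\mathcal H$ have lengths $8!$ and $105^2$. Thus the transitivity theorem of \cite{LS1} fails without a hypothesis on $\calC_0$, although the index formula remains true.
\end{example}

A code of the form \eqref{doubling} is called an \emph{extended doubling}. In central charge $24$, holomorphic framed VOAs with such a code were related to lattices in \cite{La,HLM}. The next result shows in addition that the frame determines the $\Z_4$-code.

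\begin{corollary}\label{Cinj}
The map $\calC\mapsto(\tilde V_{A_4(\calC)},T_{2n})$ induces a bijection from the equivalence classes of Type II $\Z_4$-codes of length $n$ onto the isomorphism classes of pairs $(V,T_{2n})$ for which $C=D^\perp$ and $D$ is equivalent to an extended doubling.
\end{corollary}

\begin{proof}
Fix $D$ as in \eqref{doubling} with $(D^\perp,D)$ admissible. By Proposition \ref{PZ4} and Lemmas \ref{Lcore} and \ref{Lres}, the map identifies the Type II codes with $\calC_1=B$, taken up to signs, with $X(D)$. This identification is compatible with $\Sym_n$. Hence, by Theorem \ref{Tclass}, the map is well defined on classes and surjective.

Suppose that $\calC$ and $\calC'$ give isomorphic pairs. Then a permutation $g$ maps $D$ to $D'$ and maps the class of the first VOA to that of the second. The code $g(d(\mathcal E_n))$ has $t\neq0$. By Lemmas \ref{Lcore} and \ref{Lmatch}, we may therefore assume that $g$ permutes the pairs $\{2j-1,2j\}$. Write $g=\pi s$, where $\pi\in\Sym_n$ and $s$ preserves each pair. Since $d(B)=D\cap d(\Z_2^n)$, we have $\pi B=B'$. By Lemma \ref{Ltriv}, $s$ acts trivially on $X(d(B))$. Hence $[u_{\pi\calC}]=[u_{\calC'}]$, and the codes are equivalent by Proposition \ref{PZ4}.
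\end{proof}

\section{Virasoro frames of the moonshine VOA}

In this section, we specialize to $V^\natural$. A framed VOA is holomorphic if and only if $C=D^\perp$ (see \cite[Section 2]{LS1}). By \cite{LY2}, a holomorphic framed VOA of central charge $24$ with $V_1=0$ is isomorphic to $V^\natural$.

\begin{corollary}\label{Cmoon}
The conjugacy classes of Virasoro frames of $V^\natural$ under the Monster correspond bijectively to the $G_{48}$-orbits of pairs $(D,u)$ with the following properties.
\begin{enumerate}
\item $D$ is a code of length $48$ which contains $\one$ and whose weights are divisible by $8$, and $u$ is a spin form on $(D^\perp,D)$.
\item No pair $(\al,x)$ with $\al\in D$, $x\al=0$ and $|\al|+8|x|=16$ satisfies \eqref{occur}.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $V_1$ is spanned by vectors of types $(\al,x)$ with $|\al|+8|x|=16$. Apply Theorem \ref{Tclass} and Proposition \ref{Ptype}.
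\end{proof}

\begin{example}
By Corollary \ref{Cinj}, inequivalent $4$-frames of the Leech lattice give non-conjugate Virasoro frames of $V^\natural$. In particular, the $13$ pseudo Golay codes of Rains \cite{Ra}, which were considered in \cite{LS1}, give $13$ different conjugacy classes of frames with the same structure codes.
\end{example}

Finally, we treat a code to which the method of \cite{LS1} does not apply. Let $J=\RM(1,4)$ and $D=J\oplus J\oplus J$. Then $\dim D=15$, whereas a frame of $V_L$ or $\tilde V_L$ associated to a $4$-frame in rank $24$ has $\dim D\le13$. We have $\Aut(D)=\mathrm{AGL}(4,2)\wr\Sym_3$, where $\mathrm{AGL}(4,2)$ is the stabilizer of $\one$ in $\mathrm{GL}(J)$. For $a\in J$, let $a^{(i)}$ be the copy of $a$ in the $i$-th summand. Given a spin form $u$, define bilinear forms $\phi_{ij}$ on $J$ by
\[
u(a^{(i)},b^{(j)})=(-1)^{\phi_{ij}(a,b)}\qquad(i\neq j).
\]
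They depend only on $[u]$, and $\phi_{ji}(b,a)=\phi_{ij}(a,b)$ by \eqref{symm}.

\begin{proposition}\label{PRM}
The map $[u]\mapsto(\phi_{12},\phi_{13},\phi_{23})$ is a bijection from $X(D)$ onto the space of triples of bilinear forms which take the same value at $(\one,\one)$. For the corresponding VOA, $K$ is the stabilizer of the triple in $\mathrm{AGL}(4,2)\wr\Sym_3$.
\end{proposition}

\begin{proof}
The three values agree by (S3) for $\al=\one^{(i)}$. Conversely, take a triple with this property and put $f_i(a)=\sum_{j\ne i}\phi_{ij}(a,\one)$, so that $f_i(\one)=0$. Let $\delta$ be the symmetric bilinear form on $D$ with off-diagonal blocks $\phi_{ij}$ and diagonal blocks $f_i\otimes f_i$. The function $\delta(\al,\one+\al)$ is linear and vanishes on each summand, so $\delta\in R^*$. Multiplying $u$ by $(-1)^\delta$ adds the given triple to the triple of $u$. Hence the map is surjective.

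There are $2^{75-2}$ triples. Since $D\cdot D=\RM(2,4)^{\oplus3}$ has dimension $33$ and $\nu=106$, we also have $|X(D)|=2^{73}$. So the map is bijective. It commutes with $\Aut(D)$, and Theorem \ref{Tstab} gives the last assertion.
\end{proof}

\begin{example}
Identify $J$ linearly with $\Z_2^5$ so that $\one$ corresponds to $(1,1,1,1,1)$, and let $\phi$ be the standard inner product. It is nondegenerate and $\phi(a,\one+a)=0$. Let $V$ be the VOA with $\phi_{12}=\phi_{13}=\phi_{23}=\phi$; compare the construction of $V^\natural$ from three copies of $V_{\sqrt2E_8}^+$ in \cite{Sh2}. By (S1) and (S3), $u(a^{(i)},(\one+a)^{(i)})=(-1)^{|a|/8}$. We check that \eqref{occur} fails whenever $|\al|+8|x|=16$.

If $\al=0$, it fails because $D^\perp=\RM(2,4)^{\oplus3}$ has no word of weight $2$. If $\al=a^{(i)}$ with $a\neq0$, then $|x|\le1$. So $x$ is disjoint from some summand $j\neq i$, and \eqref{occur} fails on that summand because $\phi(a,\cdot)\ne0$. Up to symmetry, the remaining case is $\al=a^{(1)}+b^{(2)}$ with $|a|=|b|=8$ and $x=0$. Here \eqref{occur} on the third summand forces $a=b$. But then $\be=(\one+a)^{(1)}$ is disjoint from $\al$, and
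\[
u(\al,\be)=u(a^{(1)},\be)\,u(a^{(2)},\be)=-(-1)^{\phi(a,\one+a)}=-1.
\]
Hence $V\cong V^\natural$.

The triple is invariant under $\Sym_3$. An element $(g_1,g_2,g_3)$ of the base group fixes it if and only if $\phi(g_ia,g_jb)=\phi(a,b)$ for all $i\ne j$. Since $\phi$ is nondegenerate, this means that $g_1=g_2=g_3$ is an isometry of $\phi$. Every isometry fixes $\one$, and the orthogonal complement of $\one$ is a symplectic space of dimension $4$. So the isometry group is $\mathrm{Sp}(4,2)\cong\Sym_6$, and $K\cong\Sym_6\times\Sym_3$. Since $(D\cdot D)^\perp=D$, Remark \ref{Rpt} shows that the pointwise stabilizer is $\mathcal T\cong2^{15}$. Therefore the stabilizer of this frame in the Monster has the shape $2^{15}.(\Sym_6\times\Sym_3)$.
\end{example}

\begin{thebibliography}{DGH}

\bibitem[BM]{BM} K. Betsumiya and A. Munemasa, On triply even binary codes, \emph{J. London Math. Soc.} \textbf{86} (2012).

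\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. R. Linshaw, Simple current extensions beyond semi-simplicity, \emph{Commun. Contemp. Math.} \textbf{22} (2020).

\bibitem[Do]{Do} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} \textbf{161} (1993).

\bibitem[DGH]{DGH} C. Dong, R. L. Griess Jr. and G. H\"ohn, Framed vertex operator algebras, codes and the moonshine module, \emph{Comm. Math. Phys.} \textbf{193} (1998).

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DM]{DM} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004).

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56}, Part 2 (1994).

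\bibitem[DS]{DS} A. Dymarsky and A. Shapere, Mass formula for topological boundary conditions from TQFT gravity, arXiv:2602.00224.

\bibitem[FFR]{FFR} A. J. Feingold, I. B. Frenkel and J. F. X. Ries, \emph{Spinor construction of vertex operator algebras, triality, and $E_8^{(1)}$}, Contemp. Math. \textbf{121}, Amer. Math. Soc., 1991.

\bibitem[GH]{GH} R. L. Griess Jr. and G. H\"ohn, Virasoro frames and their stabilizers for the $E_8$ lattice type vertex operator algebra, \emph{J. Reine Angew. Math.} \textbf{561} (2003).

\bibitem[HLM]{HLM} M. Harada, C. H. Lam and A. Munemasa, Residue codes of extremal Type II $\Z_4$-codes and the moonshine vertex operator algebra, arXiv:1005.1144.

\bibitem[La]{La} C. H. Lam, On the constructions of holomorphic vertex operator algebras of central charge $24$, \emph{Comm. Math. Phys.} \textbf{305} (2011).

\bibitem[LS1]{LS1} C. H. Lam and H. Shimakura, Frame stabilizers for framed vertex operator algebras associated to lattices having $4$-frames, arXiv:0905.4769.

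\bibitem[LS2]{LS2} C. H. Lam and H. Shimakura, Classification of holomorphic framed vertex operator algebras of central charge $24$, \emph{Amer. J. Math.} \textbf{137} (2015), arXiv:1209.4677.

\bibitem[LY1]{LY1} C. H. Lam and H. Yamauchi, On the structure of framed vertex operator algebras and their pointwise frame stabilizers, \emph{Comm. Math. Phys.} \textbf{277} (2008), arXiv:math/0605176.

\bibitem[LY2]{LY2} C. H. Lam and H. Yamauchi, A characterization of the moonshine vertex operator algebra by means of Virasoro frames, \emph{Int. Math. Res. Not.} (2007), arXiv:math/0609718.

\bibitem[Mi]{Mi} M. Miyamoto, Representation theory of code vertex operator algebra, \emph{J. Algebra} \textbf{201} (1998).

\bibitem[Ra]{Ra} E. Rains, Optimal self-dual codes over $\Z_4$, \emph{Discrete Math.} \textbf{203} (1999).

\bibitem[Sh1]{Sh1} H. Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, \emph{J. Algebra} \textbf{280} (2004).

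\bibitem[Sh2]{Sh2} H. Shimakura, An $E_8$-approach to the moonshine vertex operator algebra, \emph{J. London Math. Soc.} \textbf{83} (2011).

\bibitem[YY]{YY} H. Yamada and H. Yamauchi, Simple current extensions of tensor products of vertex operator algebras, arXiv:1804.08242.

\end{thebibliography}

\end{document}
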